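\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\Poly}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Trunc}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}

\begin{frontmatter}

\title{Monotone time stepping of arbitrary order for fractional diffusion
problems with non-smooth initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear time-stepping method for the heat equation that preserves
positivity for all step sizes is at most first-order accurate. We show
that fractional diffusion has no such order barrier. For every exponent
$0<\nu<1$ and every~$p$, we construct a monotone scheme whose error at the
$n$th level of a graded mesh is $O(n^{-p})$, with no smoothness of the
initial data. Each step is one implicit Euler solve applied to a convex
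combination of earlier values. The analysis holds in any Banach space and
allows nonlinear operators. We also find the limit that replaces the
classical barrier. For data with some smoothness, the least uniform error
that any monotone scheme can attain in $N$ steps is
$\exp(-\Theta(N^{1/3}))$, and the constant in the exponent vanishes like
$(1-\nu)^{1/3}$ in the classical limit.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Let $0<\nu<1$. The fractional diffusion equation
$\partial_tu+\partial_t^{1-\nu}Au=0$ can be written in the equivalent form
\begin{equation}\label{eq: ivp}
\partial^\nu u+Au=0\quad\text{for $0<t\le T$,}\quad\text{with $u(0)=u_0$,}
\end{equation}
where
\[
\partial^\nu v(t)=\frac{d}{dt}\int_0^t\frac{(t-s)^{-\nu}}{\Gamma(1-\nu)}
  \bigl(v(s)-v(0)\bigr)\,ds
\]
is the Caputo derivative. For now $A$ is a self-adjoint,
positive-semidefinite operator in a Hilbert space, such as $-\nabla^2$ with
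Dirichlet or Neumann conditions. Then $u(t)=E_\nu(-t^\nu A)u_0$, where
$E_\nu$ is the Mittag--Leffler function.

McLean and Mustapha~\cite{McLeanMustapha} proved that the
piecewise-constant discontinuous Galerkin (DG) method with a constant step
satisfies
\begin{equation}\label{eq: MM}
\|U^n-u(t_n)\|\le Ct_n^{r\nu}n^{-1}\|A^ru_0\|
  \quad\text{for $0\le r\le\min(2,1/\nu)$.}
\end{equation}
Faster convergence is available from other methods. Corrected convolution
quadratures reach order six for non-smooth data~\cite{JinLiZhou}, and the
$hp$-version of the DG method converges
root-exponentially~\cite{Mustapha}. However, the first-order scheme has a
structural property that these methods in general lack.

Take a mesh $0=t_0<t_1<\dots<t_N=T$ with steps $k_n=t_n-t_{n-1}$, and
consider schemes
\begin{equation}\label{eq: scheme}
D_nU+AU^n=0,\quad U^0=u_0,\qquad
D_nV=\sum_{j=0}^{n-1}a_{nj}(V^n-V^j),
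\end{equation}
whose coefficients do not depend on $A$ or~$u_0$ and satisfy
$d_n=\sum_ja_{nj}>0$. We call the scheme \emph{monotone} if every
$a_{nj}\ge0$. In that case
\begin{equation}\label{eq: convex}
U^n=(I+d_n^{-1}A)^{-1}\sum_{j=0}^{n-1}\frac{a_{nj}}{d_n}\,U^j
\end{equation}
is an implicit Euler step from a convex combination of earlier values. The
scheme therefore preserves every convex set that the resolvents of~$A$
leave invariant. It preserves order, or is contractive in a given norm,
whenever the resolvents do so or are. Positivity, the maximum principle and
$L_1$-contraction all follow with no coupling between the time step and the
spatial mesh, and for nonlinear~$A$ as well.

For the heat equation these properties have a well-known price. Bolley and
Crouzeix~\cite{BolleyCrouzeix} showed that unconditional positivity limits
the classical linear methods to first order, and Spijker~\cite{Spijker}
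showed the same for unconditional contractivity. For~\eqref{eq: ivp}, the
monotone schemes in use are also of low order; see
\cite{JinLazarovThomeeZhou,LiWang}. Among those known to us that cover all
$0<\nu<1$, the most accurate is the L1 scheme, of order $2-\nu$ on graded
meshes~\cite{Stynes,KoptevaMeng}. Formulae of order $3-\nu$ have
coefficients of both signs unless $\nu$ is small, and recent work on them
seeks substitutes for monotonicity under conditions on the
mesh~\cite{Kopteva,KoptevaWang,Quan}. The second-order scheme of Liao, Tang
and Zhou~\cite{LiaoTangZhou} has a maximum principle, but under a step
restriction that involves the spatial mesh.

We prove that monotonicity does not limit the order when $\nu<1$. For every
integer $p\ge1$ we construct a monotone scheme which, on the mesh
$t_n=T(n/N)^\gamma$ with $\gamma\ge2p/(1-\nu)$, satisfies
\begin{equation}\label{eq: main 1}
\|U^n-u(t_n)\|\le Ct_n^{r\nu}n^{-p}\|A^ru_0\|\quad\text{for $0\le r\le1$.}
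\end{equation}
This is \eqref{eq: MM} with $n^{-p}$ in place of~$n^{-1}$, still with one
elliptic solve per step. The proof does not use eigenfunctions. It applies
to nonlinear and time-dependent accretive operators in any Banach space,
provided the time derivatives of the solution obey the usual bounds. We
verify those bounds for every generator of a contraction semigroup, and for
semilinear problems such as the fractional Allen--Cahn equation.

It is then natural to ask how accurate a monotone scheme can be. For $T=1$
and $0<r\le1$, put
\[
\Err_N=\inf\,\sup_{A,\,u_0\ne0}\,\max_{1\le n\le N}
  \frac{\|U^n-u(t_n)\|}{\|(I+A)^ru_0\|},
\]
where the infimum is over all meshes with $N$ steps and all monotone
schemes. Our second result is that, for $N\ge N_0(\nu,r)$,
\begin{equation}\label{eq: main 2}
\exp\bigl(-C[r(1-\nu)N]^{1/3}\bigr)\le\Err_N
  \le\exp\bigl(-c[r\nu(1-\nu)N]^{1/3}\bigr),
\end{equation}
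with absolute constants $c$ and~$C$. The power $1/3$ is thus exact, and so
is the dependence on $1-\nu$ as $\nu\to1$. The classical barrier reappears
in that limit: on a uniform mesh, the highest polynomial degree for which a
monotone $D_n$ can be exact is of size $1+\sqrt{(1-\nu)n}$.

The lower bound concerns schemes of the form~\eqref{eq: scheme}. It says
nothing about nonlinear devices such as cut-off~\cite{LiYangZhou}, which
enforce bounds but need not give a comparison principle. We have not tried
to optimize any of the constants.

Several ingredients are borrowed. Diethelm~\cite{Diethelm} treated the
fractional derivative as a quadrature problem, and Huang and
Oberman~\cite{HuangOberman} obtained positive weights for the fractional
Laplacian from quadratic interpolation. That positive rules of degree~$p$
need about $p^2$ equally spaced nodes goes back to Bernstein and to
Wilson~\cite{Wilson}. The Hahn--Banach argument for positive weights
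follows Mhaskar, Narcowich and Ward~\cite{MNW}, and our use of barrier
functions follows Kopteva and Meng~\cite{KoptevaMeng}.

Section~\ref{sec: formulae} constructs the schemes from a quadrature
theorem. Section~\ref{sec: error} proves \eqref{eq: main 1} and the upper
bound in~\eqref{eq: main 2}. The proofs of the quadrature theorem and of
the lower bounds are collected in Section~\ref{sec: technical}, and
Section~\ref{sec: example} gives some explicit formulae.

\section{Monotone formulae}\label{sec: formulae}
A standard argument shows that the sign condition is necessary for
unconditional positivity.

\begin{lemma}\label{lem: necessary}
The scheme \eqref{eq: scheme} is monotone if and only if, for every real
$x\ge0$, the solution of $D_nU+xU^n=f^n$ is non-negative whenever $U^0$ and
all the $f^n$ are non-negative.
\end{lemma}
\begin{proof}
Monotonicity gives positivity by induction. For the converse let
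$x\to\infty$. If $U^0=1$ and $f=0$, then $U^n=a_{n0}x^{-1}+O(x^{-2})$. If
$U^0=0$ and $f^j=\delta_{jl}$ with $1\le l<n$, then
$U^n=a_{nl}x^{-2}+O(x^{-3})$.
\end{proof}

The DG method of~\cite{McLeanMustapha} belongs to this class. Summing its
equations gives $U^n+\sum_{j=1}^nb_{n-j}AU^j=u_0$, where $b_j$ is a positive
multiple of $(j+1)^\nu-j^\nu$. This sequence is log-convex, so by Kaluza's
theorem~\cite{Kaluza} the reciprocal of its generating function is
$\alpha_0-\sum_{j\ge1}\alpha_j\zeta^j$ with all $\alpha_j\ge0$. The
reciprocal is positive for $0\le\zeta<1$, so
$\sum_{j\ge1}\alpha_j\le\alpha_0$. Inverting the convolution thus
gives~\eqref{eq: scheme} with $a_{nj}\ge0$.

Our construction starts from an integral representation. Write
$v[s,t]=(v(t)-v(s))/(t-s)$. If $v$ is bounded on $[0,T]$ and is $C^1$ on
$(0,T]$, then integration by parts gives Marchaud's formula
\begin{equation}\label{eq: Marchaud}
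\Gamma(1-\nu)\,\partial^\nu v(t)=\frac{v(t)-v(0)}{t^\nu}
  +\nu\int_0^tv[s,t]\,(t-s)^{-\nu}\,ds.
\end{equation}
Any quadrature rule with nodes $t_0$, \dots, $t_{n-1}$ and weights
$w_{nj}\ge0$ therefore yields a monotone formula,
\begin{equation}\label{eq: D}
\Gamma(1-\nu)\,D_nV=\frac{V^n-V^0}{t_n^\nu}
  +\nu\sum_{j=0}^{n-1}w_{nj}\,\frac{V^n-V^j}{t_n-t_j}.
\end{equation}
The simplest choice is the rectangle rule, with weights
\[
w^0_{nj}=\int_{t_j}^{t_{j+1}}(t_n-s)^{-\nu}\,ds.
\]
The key fact is that these weights can be corrected to any order without
changing their sign, if the correction is spread over enough steps. Let
$\Poly_p$ denote the polynomials of degree at most~$p$.

\begin{theorem}\label{thm: quadrature}
There is an absolute constant $c_0\in(0,\frac12]$ with the following
property. Let $p\ge1$ and $\rho=c_0(1-\nu)p^{-2}$. Suppose that $l<m\le n$
and
\begin{equation}\label{eq: admissible}
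k_j\le\rho\,(t_m-t_l)\quad\text{for $l<j\le m$.}
\end{equation}
Then there are weights with
$\frac23w^0_{nj}\le w_{nj}\le\frac43w^0_{nj}$ such that
\[
\sum_{j=l}^{m-1}w_{nj}P(t_j)=\int_{t_l}^{t_m}P(s)(t_n-s)^{-\nu}\,ds
  \quad\text{for all $P\in\Poly_{p-1}$.}
\]
\end{theorem}

The proof is in Section~\ref{sec: technical}, as is the proof of the second
part of the next result, which shows that the size of~$\rho$ is sharp. We
say that $D_n$ is \emph{exact on}~$\Poly_p$ if $D_nv=\partial^\nu v(t_n)$
for all $v\in\Poly_p$.

\begin{theorem}\label{thm: degree}
Let $p\ge2$.
\begin{enumerate}
\item If $\max_{j\le n}k_j\le c_0(1-\nu)p^{-2}t_n$, then some monotone
$D_n$ is exact on~$\Poly_p$.
\item If some monotone $D_n$ is exact on~$\Poly_p$, then
$k_n\le C(1-\nu)p^{-2}t_n$, with $C$ an absolute constant.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of part 1]
Take $l=0$ and $m=n$ in Theorem~\ref{thm: quadrature}, and note that
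$v[\,\cdot\,,t_n]\in\Poly_{p-1}$ when $v\in\Poly_p$.
\end{proof}

We now define the \emph{scheme of order~$p$} on an arbitrary mesh. Call
$[t_l,t_m]$ a \emph{cell} if it satisfies~\eqref{eq: admissible}. At level
$n$, remove from $[0,t_n]$ the shortest cell that ends at~$t_n$, then the
shortest cell that ends where the previous one begins, and so on, until no
such cell exists. On each removed cell use any weights furnished by
Theorem~\ref{thm: quadrature}. On what remains of $[0,t_n]$ use the weights
$w^0_{nj}$. Finally, define $D_n$ by~\eqref{eq: D}.

This scheme is monotone on every mesh, and
\begin{equation}\label{eq: comparable}
\tfrac23w^0_{nj}\le w_{nj}\le\tfrac43w^0_{nj}\quad\text{for $0\le j<n$.}
\end{equation}
The weights on a cell solve $p$ linear equations with box constraints, and
depend only on $\nu$, $p$ and the mesh.

\section{Error estimates}\label{sec: error}
We work in a Banach space~$X$ and allow $A=A(t)$ to be nonlinear and time
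dependent, so that it may include a source term. We assume that, for some
$\omega\ge0$, each $A(t)+\omega I$ is $m$-accretive. This means that for
$d>\omega$ the operator $dI+A(t)$ maps its domain one-to-one onto~$X$, and
that its inverse has Lipschitz constant at most $(d-\omega)^{-1}$. The
scheme is $D_nU+A(t_n)U^n=0$.

We assume that $u$ satisfies \eqref{eq: ivp} at each $t\in(0,T]$ and that,
for some $M$, $R\ge1$ and $0\le\sigma\le\nu$,
\begin{equation}\label{eq: reg}
\|u(t)-u_0\|\le Mt^\sigma,\qquad
\|u^{(i)}(t)\|\le MR^i\,i!\,t^{\sigma-i}\quad\text{for $1\le i\le p+1$.}
\end{equation}
Non-smooth data correspond to $\sigma=0$. The next lemma records some
standard cases.

\begin{lemma}\label{lem: reg}
In each of the following cases, \eqref{eq: reg} holds for all~$p$.
\begin{enumerate}
\item $A$ is self-adjoint and positive semidefinite, and $0\le r\le1$. Here
$\sigma=r\nu$, $R=2$ and $M=C_\nu\|A^ru_0\|$.
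\item $-A$ generates a linear $C_0$-semigroup of contractions on~$X$, and
$r\in\{0,1\}$. Here $\sigma$ and $M$ are as in case~1, and $R$ depends only
on~$\nu$.
\item $A=A_0-F$, where $A_0$ is as in case~2 and $F$ is a continuous
polynomial map of~$X$, and $u\in C([0,T];X)$ is a mild solution. Here
$\sigma=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the linear cases, Laplace transformation~\cite[Chapter~2]{Pruss} gives
\[
u(t)-u_0=-\frac{1}{2\pi i}\int e^{zt}A(z^\nu+A)^{-1}u_0\,\frac{dz}{z},
\]
along the rays $\arg z=\pm\phi$ joined by an arc of radius~$1/t$. Take
$\phi=3\pi/4$ in case~1, and $\pi/2<\phi<\min(\pi,\pi/(2\nu))$ in case~2.
Then $\|A(z^\nu+A)^{-1}u_0\|\le C|z|^{-\sigma}\|A^ru_0\|$ for
$|\arg z|\le\phi$, which gives the first bound in~\eqref{eq: reg}. After
differentiating $i\ge1$ times we may shrink the arc to a point, and obtain
$\|u^{(i)}(t)\|\le C\Gamma(i-\sigma)(t|\cos\phi|)^{\sigma-i}\|A^ru_0\|$.

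For case~3 we use the scaling argument of Angenent~\cite{Angenent}. Let
$S(t)$ and $K(t)$ be the inverse transforms of $z^{\nu-1}(z^\nu+A_0)^{-1}$
and $(z^\nu+A_0)^{-1}$. They are analytic in a sector about the positive
axis, where $\|S(t)\|\le C$ and $\|K(t)\|\le C|t|^{\nu-1}$. Let $Y$ be the
space of bounded continuous functions from $(0,T]$ into the
complexification of~$X$. For $\zeta$ near~$1$, the formula
\[
\Phi(\zeta,v)(t)=v(t)-S(\zeta t)u_0
  -\zeta\int_0^tK\bigl(\zeta(t-s)\bigr)F(v(s))\,ds
\]
defines an analytic map into~$Y$, and $\Phi(1,u)=0$ by the definition of a
mild solution. The derivative $\partial_v\Phi(1,u)$ is the identity minus a
weakly singular Volterra operator, so it is invertible. The implicit
function theorem gives a bounded analytic family of zeros $v_\zeta\in Y$
for $|\zeta-1|\le1/R$. For real $\zeta\le1$ we have $v_\zeta(t)=u(\zeta t)$,
because bounded solutions are unique by Gronwall's inequality. Cauchy's
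estimates at $\zeta=1$ now give~\eqref{eq: reg}.

In all three cases $u$ satisfies the once-integrated form
of~\eqref{eq: ivp}. Since $u$ is smooth for $t>0$ and the linear operator
is closed, we may differentiate to obtain \eqref{eq: ivp} pointwise.
\end{proof}

One mesh condition covers both graded and geometric meshes. Put
\[
\lambda=\sigma+\tfrac12(1-\nu)\le\tfrac12(1+\nu)<1.
\]
We assume that, for some mesh point $t_*>0$ and some
$0\le\beta\le\lambda/p$,
\begin{equation}\label{eq: mesh}
k_j\le\rho H(t_{j-1})\quad\text{whenever $t_j>t_*$,}\qquad
H(t)=\frac{t}{16R}\Bigl(\frac{t_*}{t}\Bigr)^\beta.
\end{equation}
There is no restriction on ratios of successive steps. We write
$\tau_n=\min(1,t_*/t_n)$.

\begin{lemma}\label{lem: truncation}
The truncation error $\Trunc^n=D_nu-\partial^\nu u(t_n)$ satisfies
\[
\|\Trunc^n\|\le C_\nu MR\,t_n^{\sigma-\nu}
  \bigl(\tau_n+2^{-p}\tau_n^{\beta p}\bigr).
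\]
\end{lemma}
\begin{proof}
By \eqref{eq: Marchaud} and \eqref{eq: D}, $\Trunc^n$ is
$\nu/\Gamma(1-\nu)$ times the quadrature error for $g(s)=u[s,t_n]$.
Treating $s\le t_n/2$ and $s\ge t_n/2$ separately, we find
\begin{equation}\label{eq: g}
\|g(s)\|\le4MRt_n^{\sigma-1}\quad\text{for $0\le s<t_n$.}
\end{equation}
Moreover $g(s)=\int_0^1u'(s_\theta)\,d\theta$ with
$s_\theta=s+\theta(t_n-s)$. Since
$s_\theta^{\sigma-p-1}\le t_n^\sigma s^{1-p}s_\theta^{-2}$ and
$\int_0^1s_\theta^{-2}\,d\theta=1/(st_n)$,
\begin{equation}\label{eq: gp}
\|g^{(p)}(s)\|\le MR^{p+1}(p+1)!\,t_n^{\sigma-1}s^{-p}.
\end{equation}

Let $b\ge2t_*$ be a mesh point, and let $b''$ be the largest mesh point not
exceeding $b-H(b)$. Then $b''\ge t_*$. Since $H$ is non-decreasing, every
step in $[b'',b]$ is at most $\rho H(b)$. Hence $[b'',b]$ is a cell, of
length at most $2H(b)\le b/8$. The shortest cell $[b',b]$ ending at~$b$
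therefore exists, and
\[
\frac{b-b'}{b'}\le\frac{4H(b)}{b}=\frac{1}{4R}\Bigl(\frac{t_*}{b}\Bigr)^\beta.
\]
By \eqref{eq: gp} and $p+1\le2^p$, on this cell $g$ differs from its Taylor
polynomial of degree $p-1$ by at most
$MR\,2^{-p}t_n^{\sigma-1}(t_*/b)^{\beta p}$. The rule is positive and exact
on~$\Poly_{p-1}$. So the cells with right endpoint $b\ge2t_*$, if there are
any, contribute at most
\[
2MR\,2^{-p}t_n^{\sigma-1}\int_0^{t_n}\Bigl(\frac{t_*}{s}\Bigr)^{\beta p}
  (t_n-s)^{-\nu}\,ds\le C_\nu MR\,2^{-p}t_n^{\sigma-\nu}\tau_n^{\beta p},
\]
where we used $\beta p\le(1+\nu)/2$.

What is left is an interval $[0,b]$ with $b\le2\tau_nt_n$. There the rule
is positive and exact for constants, so by~\eqref{eq: g} its error is at
most
\[
8MRt_n^{\sigma-1}\int_0^b(t_n-s)^{-\nu}\,ds
  \le\frac{16MR}{1-\nu}\,t_n^{\sigma-\nu}\tau_n.\qedhere
\]
\end{proof}

To recover from the start-up error for non-smooth data, we need a barrier
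function that decays in time.

\begin{lemma}\label{lem: barrier}
Let $0\le\mu\le\lambda$, and put $B^0=0$ and $B^n=t_n^\sigma\tau_n^\mu$ for
$n\ge1$. There is a number $\varkappa=\varkappa(\nu,\omega)\ge0$, equal to
zero if $\omega=0$, such that if $\varkappa\max_jk_j\le1$ then
$\widetilde B^n=e^{\varkappa t_n}B^n$ satisfies
\[
D_n\widetilde B-\omega\widetilde B^n\ge\frac{t_n^{-\nu}B^n}{8\Gamma(1-\nu)}.
\]
In particular, $d_n>\omega$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq: DB}
\Gamma(1-\nu)D_nB\ge\tfrac14t_n^{-\nu}B^n.
\end{equation}
If $\mu\le\sigma$ or $t_n\le t_*$, then $B^j\le B^n$ for $j<n$ and the
first term of~\eqref{eq: D} suffices. Otherwise put
$\alpha=\mu-\sigma\in(0,(1-\nu)/2]$ and
\[
\psi(s)=\frac{s^{-\alpha}-t_n^{-\alpha}}{t_n-s}
  =\alpha\int_0^1\bigl(s+\theta(t_n-s)\bigr)^{-1-\alpha}\,d\theta,
\]
a positive and decreasing function. We claim that
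\[
\frac{B^j-B^n}{t_n-t_j}\le\tfrac98\,t_*^\mu\psi(s)
  \quad\text{for $t_j<s<t_{j+1}$.}
\]
If $t_j<t_*$, the left side is at most $t_*^\mu\psi(t_*)\le t_*^\mu\psi(s)$.
If $t_j\ge t_*$, it equals $t_*^\mu\psi(t_j)$. In that case
$s/t_j\le33/32$ by~\eqref{eq: mesh}, so
$\psi(t_j)\le(s/t_j)^2\psi(s)\le\frac98\psi(s)$. This proves the claim.
With~\eqref{eq: comparable} it gives
\[
\nu\sum_{j=0}^{n-1}w_{nj}\frac{B^j-B^n}{t_n-t_j}
  \le\tfrac32I(\alpha)\,t_n^{-\nu}B^n,\qquad
I(\alpha)=\nu\int_0^1\frac{s^{-\alpha}-1}{(1-s)^{1+\nu}}\,ds.
\]
The function $I$ is convex and $I(0)=0$. Also $I(1-\nu)=1$, because
$(s^\nu-1)(1-s)^{-\nu}$ is then a primitive. Thus $I(\alpha)\le\frac12$,
and \eqref{eq: DB} follows.

Next, observe that
\[
e^{-\varkappa t_n}D_n\widetilde B=D_nB+\Sigma,\qquad
\Sigma=\sum_{j=0}^{n-1}a_{nj}\bigl(1-e^{-\varkappa(t_n-t_j)}\bigr)B^j\ge0.
\]
If $8\Gamma(1-\nu)\omega t_n^\nu\le1$, then \eqref{eq: DB} completes the
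proof. Otherwise $t_n$ is bounded below in terms of $\nu$ and~$\omega$, and
we take $\varkappa$ so large that $\varkappa t_n\ge4$. Keep only those
terms of~$\Sigma$ with $t_{j+1}>t_n-1/\varkappa$. For these,
$t_n-t_j\le2/\varkappa\le t_n/2$. Hence $B^j\ge B^n/2$ and
$1-e^{-\varkappa(t_n-t_j)}\ge\frac25\varkappa(t_n-t_j)$, so
by~\eqref{eq: comparable},
\[
\Sigma\ge\frac{2\nu\varkappa B^n}{15\,\Gamma(1-\nu)}
  \int_0^{1/\varkappa}y^{-\nu}\,dy
  =\frac{2\nu\varkappa^\nu}{15\,\Gamma(2-\nu)}\,B^n.
\]
This exceeds $\omega B^n$ when $\varkappa$ is large enough. Finally,
$(d_n-\omega)\widetilde B^n\ge D_n\widetilde B-\omega\widetilde B^n>0$.
\end{proof}

\begin{theorem}\label{thm: error}
Assume \eqref{eq: reg}, \eqref{eq: mesh} and $\varkappa\max_jk_j\le1$. Then
the scheme of order~$p$ has a unique solution, and
\[
\|U^n-u(t_n)\|\le C_\nu e^{\varkappa t_n}MR\,t_n^\sigma
  \bigl(\tau_n^\lambda+2^{-p}\tau_n^{\beta p}\bigr)
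  \quad\text{for $1\le n\le N$.}
\]
\end{theorem}
\begin{proof}
Each step is uniquely solvable because $d_n>\omega$. We have
\[
\bigl(d_nI+A(t_n)\bigr)U^n=\sum_ja_{nj}U^j,\qquad
\bigl(d_nI+A(t_n)\bigr)u(t_n)=\sum_ja_{nj}u(t_j)+\Trunc^n.
\]
Since $a_{nj}\ge0$, the numbers $e^n=\|U^n-u(t_n)\|$ satisfy
\[
(d_n-\omega)e^n\le\sum_ja_{nj}e^j+\|\Trunc^n\|,\qquad e^0=0.
\]
Let $Z^n$ be the asserted bound, with $Z^0=0$. Apply
Lemma~\ref{lem: barrier} with $\mu=\lambda$ and with $\mu=\beta p$, and use
Lemma~\ref{lem: truncation} and $\tau_n\le\tau_n^\lambda$. For a suitable
$C_\nu$ this gives $(d_n-\omega)Z^n\ge\sum_ja_{nj}Z^j+\|\Trunc^n\|$. Hence
$e^n\le Z^n$ by induction.
\end{proof}

In the next two results we assume \eqref{eq: reg} and
$\varkappa\max_jk_j\le1$. The latter condition is void if $\omega=0$.

\begin{corollary}\label{cor: graded}
If $t_n=T(n/N)^\gamma$ with $\gamma\ge p/\lambda$, then the scheme of
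order~$p$ satisfies
\[
\|U^n-u(t_n)\|\le Ce^{\varkappa t_n}Mt_n^\sigma n^{-p},
\]
where $C$ depends only on $\nu$, $p$, $\gamma$ and~$R$.
\end{corollary}
\begin{proof}
For $j\ge2$ we have $k_j/t_{j-1}\le2^\gamma/(j-1)$. So \eqref{eq: mesh}
holds with $\beta=1/\gamma$ and $t_*=t_{n_*}$, where
$n_*=\min(N,\lceil2^{\gamma+4}R/\rho\rceil)$. Then
$\tau_n^\lambda\le\tau_n^{\beta p}\le(n_*/n)^p$.
\end{proof}

Case~1 of Lemma~\ref{lem: reg} now gives \eqref{eq: main 1}. Case~2 gives
the same estimate, for $r\in\{0,1\}$, in the maximum norm for the
fractional heat equation and in $L_1$ for fractional Fokker--Planck
equations with a time-independent force. Letting $p$ grow with~$N$ gives
convergence faster than any power.

\begin{corollary}\label{cor: geometric}
Let $0<\mu\le\lambda$ and $L=[\mu(1-\nu)N/R]^{1/3}$. Take $p=\lceil L\rceil$
and $t_n=T\bigl(1+\rho/(16R)\bigr)^{n-N}$ for $1\le n\le N$. Then
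\[
\|U^n-u(t_n)\|\le C_\nu e^{\varkappa t_n}MR\,T^\mu t_n^{\sigma-\mu}e^{-cL},
\]
where $c>0$ is an absolute constant.
\end{corollary}
\begin{proof}
Condition \eqref{eq: mesh} holds with $t_*=t_1$ and $\beta=0$. Since
$\tau_n^\lambda\le(t_1/t_n)^\mu$, Theorem~\ref{thm: error} gives the stated
bound with $(t_1/T)^\mu+2^{-p}$ in place of~$e^{-cL}$. This suffices if
$L\le1$. If $L>1$, then $N\ge2$ and $p\le2L$, so
\[
(t_1/T)^\mu\le\exp\bigl(-\mu\rho N/(64R)\bigr)\le\exp(-c_0L/256).\qedhere
\]
\end{proof}

As a nonlinear example, take the Allen--Cahn operator
$Av=-\varepsilon^2\nabla^2v+v^3-v$ in $C(\overline\Omega)$, with Neumann
conditions on a smooth bounded domain. Here $\omega=1$ and case~3 of
Lemma~\ref{lem: reg} applies. If $|u_0|\le1$, then \eqref{eq: convex} and
the elliptic maximum principle give $|U^n|\le1$. With no smoothness
of~$u_0$ beyond continuity, the maximum-norm error at time~$T$ is
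$O(N^{-p})$ on a graded mesh and $O(\exp(-bN^{1/3}))$, for some $b>0$, on a
geometric one.

\begin{theorem}\label{thm: optimal}
The bounds \eqref{eq: main 2} hold for $0<r\le1$ and $N\ge N_0(\nu,r)$.
\end{theorem}
\begin{proof}
For the upper bound, use Corollary~\ref{cor: geometric} with $\omega=0$,
$R=2$ and $\mu=\sigma=r\nu$. For large~$N$ the factor $C_\nu$ is absorbed
by decreasing~$c$. For the lower bound, apply the scheme to an eigenvector
of~$A$ with an arbitrary eigenvalue $x\ge0$. Theorem~\ref{thm: lower} below
shows that the error bound $e^{-\Lambda}$ must fail when
$\Lambda=C[r(1-\nu)N]^{1/3}$, if $C$ is a large enough absolute constant
and $\Lambda\ge\Lambda_0(\nu)$.
\end{proof}

\section{Technical proofs}\label{sec: technical}
In this section $c$ and $C$ are absolute positive constants, while $c_\nu$
and $C_\nu$ may depend on~$\nu$.

We use two classical inequalities for $Q\in\Poly_d$:
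\begin{equation}\label{eq: Markov}
\max_{[0,1]}|Q|\le(d+1)^2\int_0^1|Q|\,dy,\qquad
\int_0^1|Q'|\,dy\le Cd^2\int_0^1|Q|\,dy.
\end{equation}
The first follows from the Legendre expansion of~$Q$. The second is due to
Hille, Szeg\H{o} and Tamarkin~\cite{HST}. We need weighted versions whose
constants do not depend on~$\nu$.

\begin{lemma}\label{lem: weighted}
Let $a\ge0$, $\epsilon=p^{-2}$, $W(y)=(a+\epsilon+y)^{-\nu}$ and
$\|P\|_W=\int_0^1|P|W\,dy$. Then, for $P\in\Poly_{p-1}$,
\[
\max_{[0,1]}|P|W\le8p^2\|P\|_W\quad\text{and}\quad\|P'\|_W\le Cp^2\|P\|_W.
\]
\end{lemma}
\begin{proof}
Let $T_p$ be the Chebyshev polynomial. For $b\ge\epsilon$ put
\[
G_b(y)=\frac{1}{y+b}\biggl(1-\frac{T_p(1-2y)}{T_p(1+2b)}\biggr),
\]
which belongs to~$\Poly_{p-1}$. We have $T_p(1+2b)\ge1+2bp^2\ge3$, while
$|T_p|\le1$ and $|T_p'|\le p^2$ on $[-1,1]$. Thus, on $[0,1]$,
\[
\tfrac23\le(y+b)G_b(y)\le\tfrac43\quad\text{and}\quad
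(y+b)|G_b'(y)|\le2p^2.
\]
Since
\[
W(y)=\frac{\sin\pi\nu}{\pi}\int_0^\infty\frac{s^{-\nu}\,ds}{y+a+\epsilon+s},
\]
the polynomial
$G=\pi^{-1}\sin\pi\nu\int_0^\infty s^{-\nu}G_{a+\epsilon+s}\,ds$ satisfies
$\frac23W\le G\le\frac43W$ and $|G'|\le2p^2W$. Now apply \eqref{eq: Markov}
to $Q=PG\in\Poly_{2p-2}$, and use $P'G=Q'-PG'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: quadrature}]
Substitute $y=(t_m-s)/(t_m-t_l)$ and put $a=(t_n-t_m)/(t_m-t_l)$. The mesh
becomes $0=y_0<\dots<y_J=1$, with steps at most $\rho\le\epsilon$. Up to a
constant factor, the weight becomes $d\varsigma=(a+y)^{-\nu}dy$ and the
rectangle rule becomes $\sum_{i=1}^Jm_iP(y_i)$, where
$m_i=\varsigma([y_{i-1},y_i])$.

Let $P\in\Poly_{p-1}$ and $0\le h\le\rho$. We claim that
\begin{equation}\label{eq: shift}
\int_0^{1-h}|P'(y+h)|\,d\varsigma(y)\le\frac{27}{1-\nu}\,\|P'\|_W.
\end{equation}
For $y\ge\epsilon$ we have $(a+y)^{-\nu}\le3W(y+h)$, so this range
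contributes at most $3\|P'\|_W$. For $y\le\epsilon$,
Lemma~\ref{lem: weighted} gives
$|P'(y+h)|\le8p^2(a+3\epsilon)^\nu\|P'\|_W$, and
\[
\int_0^\epsilon\Bigl(\frac{a+3\epsilon}{a+y}\Bigr)^\nu dy
  \le\int_0^\epsilon\Bigl(\frac{3\epsilon}{y}\Bigr)^\nu dy
  \le\frac{3\epsilon}{1-\nu}.
\]
This proves \eqref{eq: shift}. Integrating it over $0\le h\le\rho$ and
using Lemma~\ref{lem: weighted} again,
\[
\sum_{i=1}^J\int_{y_{i-1}}^{y_i}|P(y)-P(y_i)|\,d\varsigma(y)
  \le\frac{C\rho p^2}{1-\nu}\,\|P\|_W\le Cc_0\int_0^1|P|\,d\varsigma.
\]
Fix $c_0$ so that $Cc_0\le\frac14$. Then
$\sum_im_i|P(y_i)|\ge\frac34\int_0^1|P|\,d\varsigma$, and hence
\[
\biggl|\int_0^1P\,d\varsigma-\sum_im_iP(y_i)\biggr|
  \le\frac13\sum_im_i|P(y_i)|.
\]
The quadrature error is therefore a functional of norm at most~$\frac13$ on
a subspace of~$\ell_1^J$, namely the vectors $(m_iP(y_i))_i$. By the
Hahn--Banach theorem it equals $\sum_i\theta_im_iP(y_i)$ with
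$|\theta_i|\le\frac13$. The weights $(1+\theta_i)m_i$ have the required
properties.
\end{proof}

Both lower bounds use a polynomial that is concentrated near $y=0$. For an
integer $m\ge1$, define $h_m\in\Poly_{3m-3}$ by
\[
h_m(\sin^2\phi)=\Bigl(\frac{\sin m\phi}{m\sin\phi}\Bigr)^6.
\]
Then
\begin{equation}\label{eq: hm}
0\le h_m(y)\le\min\bigl(1,(m^2y)^{-3}\bigr)\ \text{on $[0,1]$,}\qquad
h_m(y)\ge(2/\pi)^6>\tfrac1{16}\ \text{on $[0,m^{-2}]$.}
\end{equation}
It follows that
\begin{equation}\label{eq: hm moment}
\int_0^1y^{1-\nu}h_m(y)\,dy\le2m^{2\nu-4}.
\end{equation}
Bernstein's inequality for the growth of a polynomial off an interval also
gives $|h_m(y)|\le6^{3m}$ for complex $|y|\le1$.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm: degree}]
Scale time so that $t_n=1$, and put $y=1-t$. Let $h\in\Poly_{p-2}$ be
non-negative on $[0,1]$, and take $v=-y(y-k_n)h(y)$. Then $v(1)=0$ and
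$v(t_j)\le0$ for $j<n$, so $D_nv\ge0$. By exactness and
\eqref{eq: Marchaud},
\begin{equation}\label{eq: test}
(1-k_n)h(1)+\nu\int_0^1(y-k_n)h(y)y^{-\nu}\,dy\ge0.
\end{equation}
The choice $h=1$ gives $k_n\le2(1-\nu)/(2-\nu)$, which settles the case
$p=2$. For $p\ge3$ take $h=(1-y)h_m$ with $m=\lfloor p/3\rfloor$.
By~\eqref{eq: hm}, $\int_0^1hy^{-\nu}\,dy\ge cm^{2\nu-2}/(1-\nu)$. Thus
\eqref{eq: hm moment} and \eqref{eq: test} give $k_n\le C(1-\nu)m^{-2}$.
\end{proof}

The last theorem assumes no polynomial exactness. Its hypothesis concerns
only the error for the homogeneous equation, so the test function has to be
built from solutions of that equation. Let $U^j(x)$ be the solution
of~\eqref{eq: scheme} with $A=x\ge0$ and $u_0=1$. For a monotone scheme,
$0\le U^j(x)\le1$.

\begin{theorem}\label{thm: lower}
Let $0<r\le1$ and $t_N=1$. Suppose that a monotone scheme satisfies
\[
|U^j(x)-E_\nu(-xt_j^\nu)|\le e^{-\Lambda}(1+x)^r
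  \quad\text{for all $x\ge0$ and $0\le j\le N$,}
\]
where $\Lambda\ge\Lambda_0(\nu)$. Then $N\ge c\Lambda^3/[r(1-\nu)]$.
\end{theorem}
\begin{proof}
Put $m=\lfloor\Lambda/30\rfloor$ and $\kappa=192(1-\nu)m^{-2}$. We take
$\Lambda_0$ large, so in particular $\kappa\le\frac12$. We will show that
\begin{equation}\label{eq: small step}
t_n^{r\nu}\ge e^{-\Lambda/2}\quad\text{implies}\quad
t_{n-1}^\nu\ge e^{-8\kappa}t_n^\nu.
\end{equation}
Since $t_N=1$ and $t_0=0$, iterating \eqref{eq: small step} backwards from
$n=N$ gives $8\kappa N\ge\Lambda/(2r)$, which is the theorem.

Fix $n$ with $t_n^{r\nu}\ge e^{-\Lambda/2}$. Rescale $t$, $x$ and the
coefficients so that $t_n=1$. The hypothesis then gives
\begin{equation}\label{eq: scaled}
|U^j(x)-E_\nu(-xt_j^\nu)|\le e^{-\Lambda/2}(1+x)
  \quad\text{for $x\ge0$ and $j\le n$.}
\end{equation}
Suppose, for a contradiction, that $t_{n-1}^\nu<e^{-8\kappa}$.

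\emph{Step 1: a test function.}
For $t>0$ put $\xi=-\nu\log t$ and $y=\tanh(\xi/4)$, and define
\[
q(t)=y(y-\kappa)h_m(y)e^{-\xi^2},\qquad q(0)=0.
\]
Since $\tanh2\kappa\ge\kappa$, we have $q(t_j)\ge0$ for $j<n$, while
$q(1)=0$. By~\eqref{eq: Marchaud},
\[
\frac{\Gamma(1-\nu)}{\nu}\,\partial^\nu q(1)
  =\int_0^1(\kappa-y)h_m(y)y^{-\nu}\varpi(y)\,dy,\quad
\varpi=\Bigl(\frac{y}{1-t}\Bigr)^{1+\nu}\frac{4te^{-\xi^2}}{\nu(1-y^2)}.
\]
The function $\varpi$ depends only on~$\nu$. It is continuous and
non-negative on $[0,1]$, with $\varpi(0)>0$. Choose an interval $[0,y_\nu]$
on which $\frac12\le\varpi/\varpi(0)\le2$. Outside it, $h_m\le C_\nu m^{-6}$.
So for large~$m$, \eqref{eq: hm} and \eqref{eq: hm moment} give
\[
\int_0^1y^{1-\nu}h_m\varpi\,dy\le5\varpi(0)m^{2\nu-4},\qquad
\int_0^1y^{-\nu}h_m\varpi\,dy\ge\frac{\varpi(0)m^{2\nu-2}}{32(1-\nu)}.
\]
By the choice of~$\kappa$,
\begin{equation}\label{eq: q positive}
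\partial^\nu q(1)\ge c_\nu m^{-4}.
\end{equation}

\emph{Step 2: $q$ is a superposition of solutions.}
As a function of~$\xi$, $q$ is analytic for $|\Im\xi|\le\pi$. In that strip
$|y|\le1$, so $|q|\le C6^{3m}e^{-(\Re\xi)^2}$. The transform
$\hat q(s)=\int_{-\infty}^\infty e^{-s\xi}q\,d\xi$ is therefore entire.
Moving the path to $\Im\xi=\pm\pi$ shows that
\[
|\hat q(s)|\le C6^{3m}e^{-\pi|\Im s|}\quad\text{for $-3\le\Re s\le\tfrac12$.}
\]
We use the Mellin transform~\cite{GKMR}
\[
\int_0^\infty x^{s-1}E_\nu(-x)\,dx=\frac{\pi}{\sin(\pi s)\,\Gamma(1-\nu s)}
  \quad\text{for $0<\Re s<1$.}
\]
By Stirling's formula, the reciprocal of the right side is analytic and
bounded by $C_\nu(1+|s|)^4e^{\pi(1-\nu/2)|\Im s|}$ for
$-3\le\Re s\le\frac12$. Hence the real function
\[
\chi(x)=\frac{1}{2\pi i}\int_{\Re s=1/2}x^s\hat q(s)\,
  \frac{\sin(\pi s)\,\Gamma(1-\nu s)}{\pi}\,ds
\]
is well defined. Comparing with the line $\Re s=-3$ gives
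\begin{equation}\label{eq: chi}
|\chi(x)|\le C_\nu6^{3m}\min(x^{1/2},x^{-3}).
\end{equation}
Fubini's theorem and Mellin inversion show that
\[
q(t)=\int_0^\infty\chi(x)E_\nu(-xt^\nu)\,\frac{dx}{x}
\]
for $t>0$, and by continuity also for $t=0$. The divided differences of
$E_\nu(-xt^\nu)$ at $s$ and~$1$ are bounded uniformly in $x$ and~$s$,
by~\eqref{eq: g} with $\sigma=0$. We may therefore apply
\eqref{eq: Marchaud} under the integral sign, obtaining
\[
\partial^\nu q(1)=-\int_0^\infty\chi(x)E_\nu(-x)\,dx.
\]

\emph{Step 3: the contradiction.}
Put $V^j=\int_0^\infty\chi(x)U^j(x)\,dx/x$. Since $D_nU(x)=-xU^n(x)$, we
have $D_nV=-\int_0^\infty\chi(x)U^n(x)\,dx$. By \eqref{eq: scaled} and
\eqref{eq: chi}, the quantities $|V^j-q(t_j)|$ for $j\le n$ and
$|D_nV-\partial^\nu q(1)|$ are at most
$C_\nu6^{3m}e^{-\Lambda/2}\le e^{-\Lambda/4}$. Using $a_{nj}\ge0$,
$q(t_j)\ge q(1)$ and \eqref{eq: q positive}, we find
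\begin{equation}\label{eq: clash}
c_\nu m^{-4}-e^{-\Lambda/4}\le D_nV=\sum_{j<n}a_{nj}(V^n-V^j)
  \le2d_ne^{-\Lambda/4}.
\end{equation}
It remains to bound~$d_n$. The function $E_\nu(-z)$ is completely monotone
and not constant~\cite{GKMR}, so its derivative is at most $-c_\nu$ on
$[0,1]$. Also $1-t_j^\nu\ge\kappa$ for $j<n$. Thus \eqref{eq: scaled} with
$x=1$ gives
\[
1\ge U^n(1)=\sum_{j<n}a_{nj}\bigl(U^j(1)-U^n(1)\bigr)
  \ge d_n\bigl(c_\nu\kappa-4e^{-\Lambda/2}\bigr).
\]
Hence $d_n\le C_\nu m^2$. This contradicts \eqref{eq: clash} for
large~$\Lambda$, and so proves~\eqref{eq: small step}.
\end{proof}

\section{Worked example}\label{sec: example}
The constant $c_0$ produced by our proof is small, but monotone formulae of
high degree exist after only a few steps. Take $\nu=1/2$ and a uniform
mesh, and write
\[
D_nV=\frac{1}{\sqrt{\pi t_n}}\sum_{i=1}^n\frac{n\,\pi_i}{i}\,(V^n-V^{n-i}).
\]
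By \eqref{eq: Marchaud}, this formula is exact on~$\Poly_p$ precisely when
\[
\sum_{i=1}^n\pi_i\,(i/n)^l=1+\frac{1}{2l+1}\quad\text{for $0\le l\le p-1$.}
\]
Table~\ref{tab: weights} lists non-negative solutions, which can be checked
in exact arithmetic.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|l}
$p$&$n$&non-zero weights\\ \hline
2&2&$\pi_1=\frac43$,\quad$\pi_2=\frac23$\\
3&5&$\pi_1=\frac56$,\quad$\pi_5=\frac76$\\
4&8&$\pi_1=\frac{1424}{2205}$,\quad$\pi_2=\frac{88}{1575}$,\quad
    $\pi_7=\frac{752}{1575}$,\quad$\pi_8=\frac{362}{441}$
\end{tabular}
\end{center}
\caption{Monotone formulae for $\nu=1/2$ that are exact on~$\Poly_p$.}
\label{tab: weights}
\end{table}

Each of these values of~$n$ is the least possible. Taking $h=1$, $1-y$ and
$(1-y)^2$ in~\eqref{eq: test} gives $n\ge2$, $n\ge5$ and $n\ge7$,
respectively. If $p=4$ and $n=7$, then equality holds in~\eqref{eq: test},
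which forces all the weight onto $y=1/7$ and $y=1$. Such a rule gives zero
for $(y-\frac17)(1-y)$, whose exact integral is positive.

For the heat equation, by contrast, the bound $k_n\le2(1-\nu)t_n/(2-\nu)$
reduces to $k_n\le0$. No monotone formula is then exact for quadratics,
however many steps are taken.

\begin{thebibliography}{99}
\bibitem{Angenent} S.~B. Angenent, Nonlinear analytic semiflows,
Proc. Roy. Soc. Edinburgh Sect. A 115 (1990) 91--107.

\bibitem{BolleyCrouzeix} C.~Bolley, M.~Crouzeix, Conservation de la
positivit\'e lors de la discr\'etisation des probl\`emes d'\'evolution
paraboliques, RAIRO Anal. Num\'er. 12 (1978) 237--245.

\bibitem{Diethelm} K.~Diethelm, An algorithm for the numerical solution of
differential equations of fractional order, Electron. Trans. Numer. Anal. 5
(1997) 1--6.

\bibitem{GKMR} R.~Gorenflo, A.~A. Kilbas, F.~Mainardi, S.~V. Rogosin,
Mittag-Leffler Functions, Related Topics and Applications, Springer, 2014.

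\bibitem{HST} E.~Hille, G.~Szeg\H{o}, J.~D. Tamarkin, On some
generalizations of a theorem of A.~Markoff, Duke Math. J. 3 (1937)
729--739.

\bibitem{HuangOberman} Y.~Huang, A.~Oberman, Numerical methods for the
fractional Laplacian: a finite difference-quadrature approach, SIAM J.
Numer. Anal. 52 (2014) 3056--3084.

\bibitem{JinLazarovThomeeZhou} B.~Jin, R.~Lazarov, V.~Thom\'ee, Z.~Zhou, On
nonnegativity preservation in finite element methods for subdiffusion
equations, Math. Comp. 86 (2017) 2239--2260.

\bibitem{JinLiZhou} B.~Jin, B.~Li, Z.~Zhou, Correction of high-order BDF
convolution quadrature for fractional evolution equations, SIAM J. Sci.
Comput. 39 (2017) A3129--A3152.

\bibitem{Kaluza} T.~Kaluza, \"Uber die Koeffizienten reziproker
Potenzreihen, Math. Z. 28 (1928) 161--170.

\bibitem{Kopteva} N.~Kopteva, Error analysis of an L2-type method on graded
meshes for a fractional-order parabolic problem, Math. Comp. 90 (2021)
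19--40.

\bibitem{KoptevaMeng} N.~Kopteva, X.~Meng, Error analysis for a
fractional-derivative parabolic problem on quasi-graded meshes using
barrier functions, SIAM J. Numer. Anal. 58 (2020) 1217--1238.

\bibitem{KoptevaWang} N.~Kopteva, L.~Wang, Error analysis of a backward L2
method on graded meshes for linear and semilinear subdiffusion equations,
arXiv:2610.23780, 2026.

\bibitem{LiYangZhou} B.~Li, J.~Yang, Z.~Zhou, Arbitrarily high-order
exponential cut-off methods for preserving maximum principle of parabolic
equations, SIAM J. Sci. Comput. 42 (2020) A3957--A3978.

\bibitem{LiWang} L.~Li, D.~Wang, Complete monotonicity-preserving numerical
methods for time fractional ODEs, Commun. Math. Sci. 19 (2021) 1301--1336.

\bibitem{LiaoTangZhou} H.-L. Liao, T.~Tang, T.~Zhou, A second-order and
nonuniform time-stepping maximum-principle preserving scheme for
time-fractional Allen--Cahn equations, J. Comput. Phys. 414 (2020) 109473.

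\bibitem{McLeanMustapha} W.~McLean, K.~Mustapha, Time-stepping error bounds
for fractional diffusion problems with non-smooth initial data, J. Comput.
Phys. 293 (2015) 201--217.

\bibitem{MNW} H.~N. Mhaskar, F.~J. Narcowich, J.~D. Ward, Spherical
Marcinkiewicz--Zygmund inequalities and positive quadrature, Math. Comp. 70
(2001) 1113--1130.

\bibitem{Mustapha} K.~Mustapha, Time-stepping discontinuous Galerkin
methods for fractional diffusion problems, Numer. Math. 130 (2015)
497--516.

\bibitem{Pruss} J.~Pr\"uss, Evolutionary Integral Equations and
Applications, Birkh\"auser, 1993.

\bibitem{Quan} C.~Quan, S.~Wang, S.~Wang, J.~Yang, Coefficient
recombination and error estimates for the L2 method for subdiffusion on
nonuniform meshes, arXiv:2610.39642, 2026.

\bibitem{Spijker} M.~N. Spijker, Contractivity in the numerical solution of
initial value problems, Numer. Math. 42 (1983) 271--290.

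\bibitem{Stynes} M.~Stynes, E.~O'Riordan, J.~L. Gracia, Error analysis of a
finite difference method on graded meshes for a time-fractional diffusion
equation, SIAM J. Numer. Anal. 55 (2017) 1057--1079.

\bibitem{Wilson} M.~W. Wilson, Necessary and sufficient conditions for
equidistant quadrature formula, SIAM J. Numer. Anal. 7 (1970) 134--141.
\end{thebibliography}
\end{document}
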